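# The radius and attachment number of tetravalent half-arc-transitive graphs: all possible values

Claude

*Autonomous unpublished manuscript*

**Abstract.** Potočnik and Šparl asked whether the attachment number $a$ of a tetravalent half-arc-transitive graph always divides its radius $r$, and proved that it does when $4\nmid a$. We show that the answer is no, and give an explicit counterexample with $(r,a)=(6,4)$. More generally, a pair $(r,a)$ with $a<r$ occurs if and only if either $a\mid r$, or $a\mid 2r$ and $4\mid a$. For each such pair we also determine all possible values of the alternating jump.

## 1. Introduction

Graphs are simple and connected, and are finite except for the auxiliary graphs $T$, $X$ and $\Theta$ below. Groups act on the right. A group of automorphisms is *half-arc-transitive* if it is transitive on vertices and edges but not on arcs. A graph is half-arc-transitive if its full automorphism group is.

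Let $G$ be a half-arc-transitive group on a tetravalent graph $\Gamma$. We recall the basic theory from [6, 7]. The group $G$ preserves an orientation of $\Gamma$, and the edges split into *alternating cycles* of a common length $2r$. Two alternating cycles that meet do so in a fixed number $a$ of vertices. The numbers $r$ and $a$ are the *radius* and the *attachment number*, and $a$ divides $2r$. Put
$$\ell=2r/a.$$
If $\ell=1$, then $\Gamma$ is arc-transitive [6]. The half-arc-transitive graphs with $\ell=2$ were classified by Marušič [6] and Šparl [13]. We therefore assume throughout that $\ell\ge3$, that is, $a<r$.

The *graph of alternating cycles* has these cycles as vertices, two being adjacent when they meet. It is $\ell$-regular. If $C=(v_i)$ and $C'=(v'_i)$, with $i\in\mathbb Z_{2r}$, are the two alternating cycles through $v_0=v_0'$, then $C\cap C'=\{v_{i\ell}:i\in\mathbb Z_a\}$. By [10, Section 3], there is a unit $q\in\mathbb Z_a$ such that
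$$v'_{i\ell}=v_{qi\ell}\qquad(i\in\mathbb Z_a).\tag{1}$$
The set $[q]=\{\pm q,\pm q^{-1}\}$ is independent of all choices. We call it the *jump*; its least non-negative representative is the *alternating jump* of [10]. The parameters of a half-arc-transitive graph are those for $G=\operatorname{Aut}\Gamma$.

### Previous results

Potočnik and Šparl [9, Question 1] asked whether $a\mid r$ for every tetravalent half-arc-transitive graph. They observed that this holds for all such graphs with at most 1000 vertices. The following was known.

* Marušič and Waller [8] constructed half-arc-transitive graphs with prescribed attachment number, and proved that $a\mid r$ when $a=2$.
* Potočnik and Šparl [9, Theorem 2] proved that $a\mid r$ when $4\nmid a$.
* Ramos Rivera and Šparl [10, Section 6] proved that $a\mid r$ except possibly when $a=4$ or the alternating jump is $a/2-1$.

### New results

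We show that every case left open by these results occurs.

**Theorem A.** *Let $1\le a<r$. There is a tetravalent half-arc-transitive graph with radius $r$ and attachment number $a$ if and only if either $a\mid r$, or $a\mid 2r$ and $4\mid a$.*

This follows from a more precise statement.

**Theorem B.** *Let $r,a,\ell$ be positive integers with $2r=a\ell$ and $\ell\ge3$, and let $q$ be a unit of $\mathbb Z_a$. There is a tetravalent half-arc-transitive graph with radius $r$, attachment number $a$ and jump $[q]$ if and only if*

1. *$\ell$ is even, or*
2. *$\ell$ is odd, $4\mid a$, and $q\equiv\pm(1+a/2)\pmod a$.*

*In both cases there are infinitely many such graphs.*

We also give an explicit example for the smallest possible pair with $a\nmid r$.

**Theorem C.** *There is a tetravalent half-arc-transitive graph with $10!$ vertices, radius $6$ and attachment number $4$.*

Necessity in Theorem B follows from the results quoted above. Indeed, if $\ell$ is odd then $a\nmid r$, so $4\mid a$ by [9]. By [10], either $q\equiv\pm(1+a/2)$ or $a=4$, and for $a=4$ this congruence is automatic.

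Our contribution is existence. To our knowledge, no graph in case 2 was known, and case 1 was known only for particular parameters.

We construct the graphs as quotients of an infinite tree of cycles (Section 2), and show that the automorphisms of suitable quotients permute the alternating cycles (Section 3). For odd $\ell$, the main task is to make the graph of alternating cycles non-bipartite (Section 4). Section 5 treats even $\ell$, and Section 6 proves Theorem C. No computer calculation is used.

## 2. Trees of cycles and their quotients

Fix parameters as in case 1 or 2 of Theorem B. Let
$$D=\langle R,t\mid R^r=t^2=(tR)^2=1\rangle .$$
We define a group $U\ge D$, an element $x\in U$, a subgroup $E$ and a tree $T$, using Bass–Serre theory [12].

**Even $\ell$.** Put $z=R^{\ell/2}$, an element of order $a$, and set
$$U=\langle D,x\mid x^{-1}tx=tR,\ \ xzx^{-1}=z^q\rangle,\qquad E=\langle t,z\rangle .$$
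This is an HNN extension of $D$ with associated subgroups $\langle t,z\rangle$ and $\langle tR,z\rangle$. Let $T$ be its Bass–Serre tree.

**Odd $\ell$.** Put $m=a/2$, which is even, and $c=1+m/2$. We may take $q=1+m$, so that $q^2=1$ and $q\neq 1$ in $\mathbb Z_a$. Let
$$B=\langle R,L,z\mid z\text{ central},\ z^m=1,\ R^\ell=z,\ L^2=z^c\rangle .$$
This is the free product of $\langle R\rangle$, of order $r$, and the abelian group $\langle L,z\rangle$, of order $a$, amalgamated over $\langle z\rangle$. Since $2c\equiv2\pmod m$, the rules
$$R^t=R^{-1},\qquad z^t=z^{-1},\qquad L^t=Lz^{-1}$$
define an involutory automorphism of $B$. Set
$$E=\langle L,z,t\rangle,\qquad U=B\rtimes\langle t\rangle=D*_{\langle z,t\rangle}E,\qquad x=LR^{(1-\ell)/2}.$$
Then $(x^t)^{-1}x=R$, so again $x^{-1}tx=tR$. Let $T$ be the Bass–Serre tree with its vertices of valency 2 suppressed. The subgroup $B$ is transitive on the arcs of $T$.

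In both cases $T$ is $\ell$-regular, and $U$ is transitive on its vertices and edges. There is a vertex $o$ with stabiliser $D$, and $e=\{o,ox^{-1}\}$ is an edge whose stabiliser is $E$, of order $2a$. For odd $\ell$ we have $e=\{o,oL\}$.

### The graph $X$

The vertices of $X$ are the right cosets of $\langle t\rangle$ in $U$. The map $\pi:\langle t\rangle g\mapsto eg$ is $a$-to-one onto the edges of $T$. We call the preimages of edges *fibres*. Put
$$v_{2i}=\langle t\rangle R^i,\qquad v_{2i+1}=\langle t\rangle xR^i\qquad(i\in\mathbb Z_r).$$
These $2r$ vertices are distinct, because $x\notin D$ and neither $t$ nor $x^{-1}tx$ lies in $\langle R\rangle$. Let $C$ be the cycle $(v_0,\dots,v_{2r-1})$. We have $v_jR=v_{j+2}$ and $v_jt=v_{-j}$, so $D$ preserves $C$. For a vertex $y=og$ of $T$ we may therefore define $C_y=Cg$. Let $X$ be the union of the cycles $C_y$.

The map $\pi$ sends the vertices of $C$ to edges at $o$. Since $2r=a\ell$, the vertex set of $C$ is the full preimage of those edges. Hence distinct cycles $C_y,C_{y'}$ meet in a fibre if $y,y'$ are adjacent, and are disjoint otherwise.

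For even $\ell$ we have
$$v_{i\ell}=\langle t\rangle z^i,\qquad v_{1+i\ell}\,x^{-1}=v_{qi\ell}.\tag{2}$$
For odd $\ell$ we have $v_{2i\ell}=\langle t\rangle z^i$ and $v_{(2i+1)\ell}=\langle t\rangle Lz^i$, and therefore
$$v_{i\ell}L=v_{(qi+1)\ell}.\tag{3}$$
In both cases the fibres on $C$ are the classes of indices modulo $\ell$. In particular no two cycles share an edge, and $X$ is connected and tetravalent.

Orient each edge of $C$ from its even end to its odd end. The group $D$ preserves this orientation and is transitive on the edges of $C$. Thus $U$ acts half-arc-transitively on $X$, with the $C_y$ as its alternating cycles.

### Quotients

Call a normal subgroup $N$ of finite index in $U$ *admissible* if every non-identity element of $N$ moves every vertex of $T$ by distance at least 3. Put
$$\Lambda_N=T/N,\qquad \Gamma_N=X/N .$$
Then $\Lambda_N$ is a simple graph covered by $T$. Its girth is the least distance by which a non-identity element of $N$ moves a vertex.

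Each $C_y$ embeds in $\Gamma_N$. Two distinct images meet in the image of one fibre if the corresponding vertices of $\Lambda_N$ are adjacent, and are disjoint otherwise. So $\Gamma_N$ is a finite tetravalent graph on which $U$ induces a half-arc-transitive group. For this group the radius is $r$, the attachment number is $a$, and the graph of alternating cycles is $\Lambda_N$. By (2) and (3), the jump is $[q]$.

If $\Gamma_N$ is not arc-transitive, then its full automorphism group has the same orbits on arcs as $U$, and hence the same parameters. **To prove Theorem B, it suffices to find admissible subgroups $N$ of arbitrarily large index for which $\Gamma_N$ is not arc-transitive.**

## 3. Automorphisms and alternating cycles

**Lemma 1.** *Every automorphism of $X$ permutes the cycles $C_y$.*

*Proof.* Let $F$ be the fibre over an edge $yy'$ of $T$. Each component of $C_y-F$ meets every cycle adjacent to $C_y$ other than $C_{y'}$. It follows that $X-F$ has exactly two components, one for each side of $yy'$, and both are infinite. Two edges at a vertex of $F$ lie on the same alternating cycle exactly when their other ends lie in the same component of $X-F$.

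It therefore suffices to show that automorphisms permute the fibres. We do so by proving that every set $S$ of $a$ vertices for which $X-S$ has two infinite components is a fibre.

Only finitely many alternating cycles meet $S$, so each infinite component of $X-S$ contains a whole alternating cycle. Choose two such cycles $C_0,C_k$ in different components, and let $C_0,C_1,\dots,C_k$ be the cycles along the path between them in $T$. Put $F_i=C_{i-1}\cap C_i$. For $1\le i<k$, the vertices of $F_i$ and $F_{i+1}$ alternate around $C_i$ and cut it into $2a$ segments.

Form a random path as follows. Start at a uniformly random vertex of $F_1$. From the current vertex of $F_i$, follow one of the two segments of $C_i$ to $F_{i+1}$, each with probability $1/2$. Stop on reaching $F_k$. Each vertex of $\bigcup F_i$ is visited with probability $1/a$, and every other vertex with probability at most $1/(2a)$.

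The expected number of vertices of $S$ on the path is thus at most 1. But every such path meets $S$. Hence $S\subseteq\bigcup F_i$, and every such path meets $S$ exactly once.

Let $i$ be least with $S\cap F_i\ne\emptyset$; then $i<k$. Suppose that $F_i\not\subseteq S$. Then some $u\in F_i\cap S$ and $u'\in F_i\setminus S$ are joined by segments of $C_i$ to the same vertex $w\in F_{i+1}$. Take two of our paths, through $u$ and $u'$ respectively, that agree from $w$ onwards. They meet $S$ in different numbers of vertices, a contradiction. So $S=F_i$. ∎

**Proposition 2.** *If $N$ is admissible and $\Lambda_N$ has girth greater than $4r$, then every automorphism of $\Gamma_N$ permutes its alternating cycles.*

*Proof.* Under $\pi$, a walk of length $j$ in $X$ gives a path of length $j$ between midpoints of edges of $T$. Consequently:

$(*)$ A closed walk in $\Gamma_N$ that is shorter than the girth of $\Lambda_N$ lifts to closed walks in $X$.

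Attach a disc to every cycle of length at most $4r$, both in $X$ and in $\Gamma_N$. By $(*)$ we obtain a covering of 2-complexes $\widehat X\to\widehat\Gamma_N$.

We claim that $\widehat X$ is simply connected. The union of two adjacent alternating cycles has at most $4r$ vertices, so every closed walk inside such a union is null-homotopic. Split an arbitrary closed walk cyclically into maximal pieces, each lying on one alternating cycle. These cycles trace a closed walk in $T$. If there is more than one piece, that walk backtracks. So some piece, on $C_y$ say, is both preceded and followed by a piece on the same cycle $C_{y'}$. A homotopy of the kind just described moves it into $C_{y'}$, reducing the number of pieces. The claim follows by induction.

Every automorphism of $\Gamma_N$ extends to $\widehat\Gamma_N$, and so lifts to the universal cover $\widehat X$. Now apply Lemma 1. ∎

The next lemma is essentially [10, Lemma 5.1].

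**Lemma 3.** *Let $a\ge3$, and let $g$ be an automorphism of $\Gamma_N$ that permutes the alternating cycles and rotates one of them through a multiple of $\ell$ steps. Then $g$ rotates every alternating cycle through a multiple of $\ell$ steps, and is determined by its restriction to any one of them.*

*Proof.* The automorphism $g$ fixes each fibre on the given cycle setwise, and hence fixes each adjacent cycle $C'$. By (1), on the common fibre it agrees with a rotation of $C'$ through a multiple of $\ell$ steps. A symmetry of a cycle is determined by its values at three vertices, so $g$ acts on $C'$ as that rotation. The result follows by connectedness. ∎

## 4. Theorem B for odd $\ell$

Throughout this section $\ell\ge3$ is odd and $4\mid a$.

**Proposition 4.** *Let $N\le B$ be admissible. If $\Lambda_N$ is non-bipartite and has girth greater than $4r$, then $\Gamma_N$ is not arc-transitive.*

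*Proof.* Give $C$ the cyclic direction of increasing indices. Its stabiliser in $B$ is $\langle R\rangle$, which preserves this direction. We can therefore direct all the cycles $C_y$ in a $B$-invariant way. These directions descend to $\Gamma_N$ because $N\le B$. We keep the names $C$ and $v_i$ in $\Gamma_N$.

Suppose that $\Gamma_N$ is arc-transitive, and let $\sigma$ map $(v_0,v_1)$ to $(v_1,v_2)$. By Proposition 2, $\sigma$ rotates $C$ through one step. By Lemma 3, $\sigma^\ell$ rotates the cycle corresponding to each vertex $y$ of $\Lambda_N$ through $j(y)\ell$ steps in its chosen direction, for some $j(y)\in\mathbb Z_a$.

By (3), rotation of $CL$ through $j\ell$ steps agrees on $C\cap CL$ with rotation of $C$ through $qj\ell$ steps. Since $B$ is arc-transitive on $T$, we get $j(y)=q\,j(y')$ whenever $y$ and $y'$ are adjacent. The function $j$ has value 1 at $C$, and $q^2=1$, $q\ne1$. So $j$ is a proper colouring of $\Lambda_N$ with the two colours $1$ and $q$, a contradiction. ∎

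To find such subgroups, we construct a finite perfect quotient of $B$ whose kernel is $t$-invariant and in which $z$ still has order $m$. We use the idea of combining a totally chiral map with its mirror image [2]. Chiral maps with alternating automorphism groups are known in great generality [3, 11]; we need the following particular family.

**Lemma 5.** *Let $n=3\ell+2$. The group $A_n$ has generators $\rho,\lambda$ such that $\rho$ has order $\ell$, $\lambda$ is a product of four disjoint transpositions, $\rho\lambda$ has order $n$, and no automorphism of $A_n$ inverts $\rho$ and fixes $\lambda$.*

*Proof.* Take points $\alpha_i,\beta_i,\gamma_i$ $(i\in\mathbb Z_\ell)$ and $\delta,\varepsilon$. Let $\rho$ add 1 to all subscripts and fix $\delta,\varepsilon$. Put
$$\lambda=(\alpha_0\ \beta_{-1})(\beta_1\ \gamma_0)(\alpha_1\ \delta)(\beta_0\ \varepsilon).$$
Both permutations are even. The four transpositions join the five cycles of $\rho$ into a tree, so $\rho\lambda$ is an $n$-cycle. Also
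$$\rho\lambda\rho^{-1}=(\alpha_{-1}\ \beta_{-2})(\beta_0\ \gamma_{-1})(\alpha_0\ \delta)(\beta_{-1}\ \varepsilon).$$
Hence $\lambda\rho\lambda\rho^{-1}$ is a 7-cycle on $\{\alpha_1,\delta,\alpha_0,\beta_{-1},\varepsilon,\beta_0,\gamma_{-1}\}$ and has order 2 or 3 on the remaining points. Its sixth power is a 7-cycle.

In a block system with blocks of size greater than 1, the support of a 7-cycle lies in a single block. The $\langle\rho\rangle$-translates of our support all contain $\delta$, and they cover all points. So $\langle\rho,\lambda\rangle$ is primitive. By Jordan's theorem [4, Theorem 3.3E], a primitive group containing a cycle of prime length at most $n-3$ contains $A_n$. As $n\ge11$, we get $\langle\rho,\lambda\rangle=A_n$.

Every automorphism of $A_n$ is induced by a permutation. Suppose that a permutation inverts $\rho$ and centralises $\lambda$. The three $\ell$-cycles of $\rho$ contain 2, 3 and 1 points moved by $\lambda$, so each is preserved and $\gamma_0$ is fixed. Then $\beta_1$ is fixed, so $\beta_0\mapsto\beta_2$. But $\beta_0$ is the only $\beta_i$ that $\lambda$ sends to a fixed point of $\rho$, so $\beta_0$ is fixed. This is a contradiction. ∎

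**Lemma 6.** *Let $\mu\ge1$ and let $b$ be odd. There is a finite perfect group $P=\langle \hat R,\hat L\rangle$ with a central element $\hat z$ of order $\mu$ such that $\hat R^\ell=\hat z$ and $\hat L^2=\hat z^{\,b}$. Moreover, $\hat R\mapsto\rho$, $\hat L\mapsto\lambda$ defines a homomorphism $P\to A_n$ whose kernel is soluble, of order dividing a power of $\mu$.*

*Proof.* The numbers $2,\ell,n$ are pairwise coprime, so the hyperbolic triangle group
$$\Delta=\langle u,v\mid u^\ell=v^2=(uv)^n=1\rangle$$
is perfect. The map $u\mapsto\rho$, $v\mapsto\lambda$ preserves the orders of $u$, $v$ and $uv$. Its kernel $\Pi$ is therefore the fundamental group of a closed orientable surface, of some genus $g\ge2$. Put $Q=\Delta/\Pi^\mu[\Pi,\Pi]$. Then $|Q|=|A_n|\mu^{2g}$ is divisible by $2\ell n\mu$, and $u,v,uv$ have orders $\ell,2,n$ in $Q$.

The number $n(2+\ell b)$ is coprime to $2\ell$. By the Chinese remainder theorem, there is an integer $j$ with
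$$\gcd\bigl(n(2+\ell b)-2\ell j,\ \mu\bigr)=1.\tag{4}$$
We claim that there are functions $f,h:Q\to\mathbb Z_\mu$ such that:

* the sum of $f(w)$ over each left coset of $\langle u\rangle$ is $1$;
* the sum of $h(w)$ over each left coset of $\langle v\rangle$ is $b$;
* the sum of $f(w)+h(wu)$ over each left coset of $\langle uv\rangle$ is $j$.

To see this, form a bipartite multigraph with the cosets of $\langle u\rangle$ and $\langle v\rangle$ on one side and those of $\langle uv\rangle$ on the other. The unknown $f(w)$ labels an edge from $w\langle u\rangle$ to $w\langle uv\rangle$, and $h(wu)$ labels an edge from $wu\langle v\rangle$ to $w\langle uv\rangle$. The multigraph is connected because $u$ and $uv$ generate $Q$. Our conditions prescribe the sum of the labels at each vertex.

The number of cosets of each kind is divisible by $\mu$, so the prescribed sums total zero on each side. Give the label zero to the edges outside a spanning tree, and solve along the tree by successively removing leaves. The equation at the last vertex holds because the two totals agree. This proves the claim.

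Define permutations of $Q\times\mathbb Z_\mu$ by
$$(w,i)\hat R=(wu,\,i+f(w)),\qquad (w,i)\hat L=(wv,\,i+h(w)),\qquad (w,i)\hat z=(w,\,i+1).$$
Then $\hat z$ has order $\mu$ and commutes with $\hat R$ and $\hat L$, and
$$\hat R^\ell=\hat z,\qquad \hat L^2=\hat z^{\,b},\qquad(\hat R\hat L)^n=\hat z^{\,j}.$$
The group $P=\langle\hat R,\hat L\rangle$ maps onto $Q$ with kernel contained in $(\mathbb Z_\mu)^Q$. This gives the assertion about $P\to A_n$.

Finally, $P/\langle\hat z\rangle$ is a quotient of $\Delta$, so the abelianisation of $P$ is generated by the image of $\hat z$. Raising the third relation to the power $2\ell$ shows that the order of this image divides $n(2+\ell b)-2\ell j$. By (4), it is trivial. ∎

We use the following facts [5]. The symmetric group $S_n$, $n\ge5$, has a double cover $2.S_n$, with central involution $\zeta$, in which the lifts of a product of $k$ disjoint transpositions have square
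$$\zeta^{k(k-1)/2}.\tag{5}$$
The preimage $2.A_n$ of $A_n$ is perfect.

**Lemma 7.** *The homomorphism $B\to A_n$ given by $(R,L,z)\mapsto(\rho,\lambda,1)$ factors through a finite perfect quotient $P$ of $B$ such that $z$ has order $m$ in $P$ and $P\to A_n$ has soluble kernel.*

*Proof.* If $4\mid m$, then $c$ is odd, and we apply Lemma 6 with $(\mu,b)=(m,c)$.

Otherwise $m=2\mu$ with $\mu$ odd, and $c=1+\mu$. Let $P_1$ be the group given by Lemma 6 for this $\mu$ and $b=1$. In $2.A_n$ choose a lift $\tilde\rho$ of $\rho$ with $\tilde\rho^{\,\ell}=\zeta$, and any lift $\tilde\lambda$ of $\lambda$. By (5), $\tilde\lambda^2=1$. The assignment
$$R\mapsto(\hat R,\tilde\rho),\qquad L\mapsto(\hat L,\tilde\lambda),\qquad z\mapsto(\hat z,\zeta)$$
respects the relations of $B$. Let $P\le P_1\times2.A_n$ be the image. Then $z$ has order $m$ in $P$, and $P\to A_n$ has soluble kernel.

The group $P$ maps onto $P_1$ with kernel of order at most 2, and onto $2.A_n$ with kernel of odd order. Both targets are perfect, so the order of the abelianisation of $P$ is at most 2 and odd. Thus $P$ is perfect. ∎

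**Proof of Theorem B for odd $\ell$.** Let $M$ and $M_1$ be the kernels of $B\to P$ and $B\to A_n$. Since $P$ is perfect and $M_1/M$ is soluble, $M_1$ is the only maximal normal subgroup of $B$ containing $M$.

Suppose that $MM^t\ne B$. A maximal normal subgroup containing $MM^t$ then equals both $M_1$ and $M_1^t$. So $t$ induces an automorphism of $A_n$ that inverts $\rho$ and fixes $\lambda$, contrary to Lemma 5. Hence $MM^t=B$.

The subgroup $N_0=M\cap M^t$ is normal in $U$, and
$$B/N_0\cong P\times P$$
is perfect. The elements of $B$ that preserve the two colour classes of $T$ form a subgroup of index 2, since $L$ reverses an edge. This subgroup cannot contain $N_0$. So some $w\in N_0$ interchanges the colour classes.

In $P$, the element $z$ has order $m$, while $R$ and $L$ have orders $\ell$ and 2 modulo $\langle z\rangle$. Thus $\langle R\rangle$ and $\langle L,z\rangle$, the stabilisers in $B$ of $o$ and $e$, meet $N_0$ trivially. It follows that $N_0$ acts freely on the vertices and edges of $T$, and is a finitely generated free group.

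Put $N_{i+1}=N_i^3[N_i,N_i]$. These subgroups are normal and of finite index in $U$. Their intersection is trivial, because free groups are residually finite 3-groups. Only finitely many elements of $U$ move $o$ by at most $4r$. By normality and vertex-transitivity, for all large $i$ the subgroup $N_i$ is admissible and $\Lambda_{N_i}$ has girth greater than $4r$.

Since $w^{3^i}\in N_i$ interchanges the colour classes, $\Lambda_{N_i}$ is not bipartite. By Proposition 4, $\Gamma_{N_i}$ is not arc-transitive. The indices $|U:N_i|$ tend to infinity, as required. ∎

## 5. Theorem B for even $\ell$

Here we arrange that $\Lambda_N$ itself is not arc-transitive. The subgroup $K=\langle z\rangle$ is normal in $U$ and acts trivially on $T$, and
$$U/K=\langle t,x\mid t^2=(t\,t^x)^{\ell/2}=1\rangle.$$
As an HNN extension of a finite group, $U$ has a free normal subgroup $N_0$ of finite index [12, II.2.6]. This subgroup acts freely on $T$.

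Choose a prime $p\mid\ell/2$ and an integer $d\ge3$ with $p^d>|U:N_0|$. Choose $k>4r$ divisible by both $|U:N_0|$ and $p^d-1$. In particular $k\ge9$ and $x^k\in N_0$. Put
$$H=\langle t,x\mid t^2=(t\,t^x)^{\ell/2}=x^k=1\rangle .$$

**Step 1: a tessellation.** The group $H$ has an involutory automorphism $s$ that fixes $t$ and inverts $x$. In the generators $s_0=s$, $s_1=sx$, $s_2=t$, the group $W=H\rtimes\langle s\rangle$ has presentation
$$\langle s_0,s_1,s_2\mid s_i^2=(s_0s_1)^k=(s_1s_2)^\ell=(s_0s_2)^2=1\rangle.$$
So $W$ is the full symmetry group of the tessellation of the hyperbolic plane by regular $k$-gons, with $\ell$ at each vertex. Let $\Theta$ be the graph of this tessellation.

The subgroup $H$ is transitive on vertices, edges and faces, with respective stabilisers $\langle t,t^x\rangle\cong D/K$, $\langle t\rangle\cong E/K$ and $\langle x\rangle$. Hence $\Theta$ is the quotient of $T$ by $\ker(U\to H)$. Since $t$ fixes both ends of its edge, $H$ is not arc-transitive on $\Theta$.

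Suppose that a cycle of $\Theta$ encloses $f$ faces. The adjacency graph of these faces is simple and planar, so it has at most $3(f-1)$ edges. The cycle therefore has length at least $kf-6(f-1)$. Thus $\Theta$ has girth $k$, and its only $k$-cycles are the face boundaries.

**Step 2: finite quotients.** Let $\omega$ generate the multiplicative group of $\mathbb F=\mathbb F_{p^d}$. Map $t$ to $u\mapsto1-u$ and $x$ to $u\mapsto\omega u$. Then $t\,t^x$ maps to translation by $\omega-1$, so we obtain a surjection $H\to\mathrm{AGL}_1(\mathbb F)$. Let $M_0$ be the intersection of the following three normal subgroups of $H$:

* the kernel of this surjection;
* the image of $N_0$;
* the kernel of $H\to\mathbb Z_k\times\mathbb Z_2$, where $x\mapsto(1,0)$ and $t\mapsto(0,1)$.

The second subgroup has preimage $N_0K$ in $U$, and $N_0K\cap D=K$. It therefore meets $\langle t,t^x\rangle$ trivially. The third meets $\langle x\rangle$ trivially and preserves the orientation of the plane. So $M_0$ acts freely on the plane, and is the fundamental group of a closed orientable surface.

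Fix a prime $p'\ne p$ and put $M_{i+1}=M_i^{p'}[M_i,M_i]$. These subgroups are normal and of finite index in $H$. Orientable surface groups are residually free [1], hence residually finite $p'$-groups, so $\bigcap M_i=1$. Take $M=M_i$ with $i$ so large that its non-identity elements move every vertex of $\Theta$ by more than $2k$. Then $\Theta/M$ has girth $k$, and its $k$-cycles are exactly its face boundaries.

Let $\widehat M$ be the preimage of $M$ in $U$, and put $N=N_0\cap\widehat M$. Since $K\le\widehat M\le N_0K$, we have $\widehat M=NK$. Hence $T/N=\Theta/M$. As $N$ acts freely on $T$, it is admissible, and $\Lambda_N$ has girth $k>4r$.

**Step 3: $\Lambda_N$ is not arc-transitive.** Every automorphism of $\Theta/M$ permutes the face boundaries, and so lifts to an element of $W$ normalising $M$. It suffices to show that $s$ does not normalise $M$.

By construction, $H/M$ has a normal series whose factors are $\mathrm{AGL}_1(\mathbb F)$, a group of order less than $p^d$, a central factor, and a group of order a power of $p'$. A chief series of $H/M$ therefore has exactly one factor of order $p^d$. This is $\mathbb F$, with $x$ acting as multiplication by $\omega$.

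If $s$ normalised $M$, it would induce an automorphism of $H/M$ inverting $x$. By the Jordan–Hölder theorem for chief series, multiplication by $\omega$ and by $\omega^{-1}$ would then be similar $\mathbb F_p$-linear maps. Thus $\omega^{-1}=\omega^{p^j}$ for some $0\le j<d$, so $p^d-1$ divides $p^j+1$. This is impossible for $d\ge3$.

**Step 4: conclusion.** Suppose that $\Gamma_N$ is arc-transitive. Then some automorphism fixes a vertex and sends an incident edge on one alternating cycle to an incident edge on the other. By Proposition 2, it induces an automorphism of $\Lambda_N$ that reverses an edge. As $\Lambda_N$ is edge-transitive, this contradicts Step 3.

Letting $i\to\infty$ gives subgroups $N$ of arbitrarily large index. This completes the proof of Theorem B. Theorem A follows, because $\ell$ is even exactly when $a\mid r$. ∎

## 6. An explicit counterexample

We prove Theorem C. Take $\ell=3$ and $a=4$, so that $r=6$, $q=-1$ and
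$$U=\langle R,L,t,z\mid z\text{ central},\ z^2=t^2=L^2=1,\ R^t=R^{-1},\ R^3=(tL)^2=z\rangle .$$
In $S_{10}$ put
$$\rho=(1\,2\,3)(4\,5\,6)(7\,8\,9),\qquad \theta=(1\,9)(2\,8)(3\,7)(4\,6),\qquad \eta=(3\,4)(6\,7)(5\ 10).$$
Then $\theta$ inverts $\rho$ and commutes with $\eta$, and $\theta\eta$ is a product of five disjoint transpositions.

Send $z$ to $\zeta\in 2.S_{10}$, send $R$ to the lift of $\rho$ of order 6, and send $t$ and $L$ to lifts of $\theta$ and $\theta\eta$. By (5), this defines a homomorphism $U\to2.S_{10}$. Let $N$ be its kernel. The groups $D$ and $E$ embed in $2.S_{10}$, so $N$ acts freely on the vertices and edges of $T$.

**The homomorphism is onto.** We have $\rho\eta\rho^{-1}=(2\,6)(5\,9)(4\ 10)$, so $(\eta\rho\eta\rho^{-1})^5$ is a 3-cycle on $\{2,6,7\}$. Conjugating by $\rho$ and $\eta$ gives 3-cycles on
$$\{3,4,8\},\quad\{1,5,9\},\quad\{1,9,10\},\quad\{2,7,10\},\quad\{3,8,10\}.$$
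These six triples form a connected hypergraph on all ten points, so the 3-cycles generate $A_{10}$. Also $\eta$ is odd, and $\zeta$ lies in the image. Hence the homomorphism is onto, and $X/N$ has $10!$ vertices.

**$N$ is admissible and $\Lambda_N$ has girth greater than 6.** Put $J=tL$, which reverses $e$. The two arcs that continue the arc $(o,oL)$ without backtracking are $(o,oL)R^{\pm1}J$. The stabiliser of $(o,oL)$ is $\langle z,t\rangle$.

Suppose that an element of $N$ has translation length $j$, where $1\le j\le6$. After conjugating, we may assume that it moves $(o,oL)$ forwards along its axis. Then some product $w$ of $j$ factors, each equal to
$$f=\rho\eta=(1\ 2\ 4\ 10\ 5\ 7\ 8\ 9\ 6\ 3)\quad\text{or}\quad g=\rho^{-1}\eta=(1\ 4\ 7\ 9\ 8\ 6\ 10\ 5\ 3\ 2),$$
lies in $\langle\theta\rangle$. In particular $w$ fixes 5 and 10. Since $f$ and $g$ are odd and $\theta$ is even, $j$ is even.

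The point 10 cannot return to itself in four or fewer steps, so $j=6$. Conjugation by $\theta$ interchanges $f$ and $g$, so we may assume that the second factor is $f$. The trajectory of 10 must then be
$$10,5,7,8,9,6,10\qquad\text{or}\qquad10,5,7,9,8,6,10.$$
Thus $w$ is one of $f^5g$, $f^2g^4$, $gfg^4$ and $gf^4g$. The first three send 5 to 2, 3 and 8 respectively, and the last sends 1 to 6. None lies in $\langle\theta\rangle$, a contradiction.

**Automorphisms permute the alternating cycles.** By $(*)$, every 6-cycle of $\Gamma_N$ lifts to a 6-cycle of $X$. The alternating cycles whose edges it uses form a subtree of $T$ with at least two leaves. On each leaf cycle it uses a segment with both ends in one fibre, and hence at least three edges. So every 6-cycle consists of two 3-edge segments on adjacent alternating cycles.

Since $q=-1$, every 3-edge segment of an alternating cycle lies in exactly one 6-cycle. A path of length two therefore lies in exactly two 6-cycles if it lies on an alternating cycle, and in at most one otherwise. Hence every automorphism permutes the alternating cycles.

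**$\Gamma_N$ is not arc-transitive.** Otherwise, some automorphism $\sigma$ rotates $C$ through one step. An automorphism that fixes every alternating cycle setwise also fixes every fibre, so it rotates $C$ through a multiple of three steps. By Lemma 3, the normal subgroup of all such automorphisms is $\langle\sigma^3\rangle\cong\mathbb Z_4$, and it acts faithfully on $C$.

Since $t$ reflects $C$, it inverts this subgroup. But the image of $t$ lies in the perfect group $2.A_{10}$, which must act trivially on $\mathbb Z_4$. This contradiction proves Theorem C. ∎
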